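\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{th:A}}
\newtheorem*{thmB}{Theorem \ref{th:B}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cvbar}{\overline{cv}_n}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title{Counting ergodic measures on arational trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

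\begin{abstract}
A minimal filling lamination on a closed orientable surface of genus $g$
carries at most $3g-3$ ergodic measures, and Gabai showed that this many can
occur. We find the corresponding number for a free group of rank $n\ge 3$. An
arational tree has at most $2n-2$ ergodic length measures and at most $2n-2$
non-atomic ergodic dual currents, and each bound is attained.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

A tree in the boundary of Culler--Vogtmann's Outer space \cite{CV} is
\emph{arational} if every proper free factor of the free group $F_n$ acts on it
freely and discretely. These trees are to $\Out F_n$ what minimal filling
laminations are to the mapping class group. In particular, Bestvina--Reynolds
\cite{BR} and Hamenst\"adt \cite{Ham} identified the Gromov boundary of the
free factor complex with the space of arational trees whose metrics have been
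forgotten.

The transverse measures on a lamination have two counterparts for a tree: the
invariant \emph{length measures} on the tree, and the \emph{currents} dual to
it. Each forms a cone over a simplex, whose vertices are the ergodic measures.
On a closed orientable surface of genus $g$ there are at most $3g-3$ vertices
\cite{Lev,Pap}, and Gabai \cite{Gab} found minimal filling laminations with
exactly this many. In this paper we determine the largest number of vertices of
both simplices for arational trees. We first review what was known.

\medskip
\noindent{\bf Upper bounds:} Guirardel \cite{Gui} proved that a tree with dense
orbits has at most $3n-4$ ergodic length measures. For free actions, Coulbois
and Hilion \cite{CH} proved that there are at most $3n-5$ ergodic dual
currents. Namazi, Pettet and Reynolds \cite{NPR} showed how both kinds of
measure decompose along folding and unfolding paths.

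\medskip
\noindent{\bf Examples:} Laminations on surfaces with one boundary component
give arational trees with several ergodic measures. Examples that do not come
from surfaces were found by Martin \cite{Mar} and by Bestvina, Gupta and Tao
\cite{BGT}.

\medskip
\noindent{\bf The extremal problem:} Bestvina, Field and Kwak \cite{BFK} showed
that for either simplex the largest dimension over all arational trees lies
between $2n-7$ and $2n-2$. They left the exact value open.

\medskip
We show that the largest dimension is $2n-3$. Measures are always counted up to
scale.

\begin{thmA}
Let $n\ge 3$. An arational $F_n$--tree has at most $2n-2$ ergodic length
measures and at most $2n-2$ non-atomic ergodic dual currents. Each of these
bounds is attained by an arational tree on which $F_n$ acts freely.
\end{thmA}

A dual current can have atoms only if the tree comes from a surface, and then
they lie on the boundary curve. The projective arational trees lying over a
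given point of the boundary of the free factor complex form a simplex of length
measures \cite{BR}, so we obtain:

\begin{cor}\label{co:fibers}
For $n\ge3$, the largest dimension of a fiber of the map from projective
arational trees to the boundary of the free factor complex is $2n-3$, the
virtual cohomological dimension of $\Out F_n$.
\end{cor}

Our examples grow out of the method by which Clay and Pettet \cite{CP} produced
fully irreducible automorphisms. They proved that a power $\delta^N$ of a Dehn
twist multiplies the volume of a free factor by an amount linear in $N$. They
then played ping pong on the set of free factors, as Hamidi-Tehrani \cite{HT}
had done with curves. We run the same game on an infinite product of twists. The
linear growth is used twice. It shows that subsequences of the twisted
splittings converge, and it shows that no free factor degenerates in the limit.

Let $Z$ be the Bass--Serre tree of the splitting
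\[ F_n=\la y_1,\dots,y_{n-1}\ra *_{\la c\ra}\la y_1,y_n\ra,\qquad c=y_1. \]
By alternating large powers of the Dehn twist of $Z$ with a fixed automorphism
$\Theta$, we prove:

\begin{thmB}
Let $n\ge3$, and suppose that every positive power of $\Theta\in\Aut F_n$ acts
irreducibly on $H_1(F_n;\BQ)$. Let $p$ and $q$ be the least positive integers
such that $\Theta^p(c)$ and $\Theta^{-q}(c)$ are hyperbolic in $Z$. Then there
is a free arational tree with at least $p$ ergodic length measures and at least
$q$ ergodic dual currents.
\end{thmB}

Theorem \ref{th:B} should be compared with the constructions of Gabai \cite{Gab}
and of Brock--Leininger--Modami--Rafi \cite{BLMR} on surfaces, from which we
take the idea of obtaining one measure from each residue class in a sequence of
twists. There the intersection number is symmetric, and the number of measures
is the number of consecutive twists that commute. An abelian subgroup of
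$\Out F_n$ has rank at most $2n-3$, so commuting twists would fall short. But
for free groups $p$ and $q$ need not be equal, and we will find $\Theta$ with
$p=2n-2$ and $q=2$.

The upper bound starts from the principle, used by Boshernitzan \cite{Bos} and
in \cite{NPR}, that distinct ergodic measures occupy distinct parts of a
suitable graph. Counting a chain of subgraphs then gives $2n-1$ measures at
most, which is the bound of \cite{BFK}. To save one more, we examine the graph
just after a fold has shortened its shortest circle. No measure can be
concentrated on that circle, although in a chain of length $2n-1$ one would
have to be.

Section \ref{sc:prelim} collects the facts about trees and currents that we
need. The upper bounds are proved in Section \ref{sc:upper}. In Section
\ref{sc:twist} we estimate growth under twisting and choose the powers of the
twists. The ping pong argument, and with it the proofs of Theorems \ref{th:B}
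and \ref{th:A}, occupies Section \ref{sc:pingpong}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Trees and currents}

Fix a basis $y_1,\dots,y_n$ of $F=F_n$. We identify a conjugacy class with its
cyclically reduced word, and write $|g|$ for the length of that word. Let
$\cvbar$ be the closure of unprojectivized Outer space, which consists of the
minimal very small $F$--trees. We write $\ell_S$ for the translation length
function of $S\in\cvbar$. Automorphisms act on the right, by
$\ell_{S\alpha}(g)=\ell_S(\alpha(g))$. Put
\[ \|S\|=\min_{x\in S}\max_i d(x,y_ix). \]
The bounded cancellation lemma for very small trees \cite[Lemma 3.1]{BFH},
applied to the powers of $w$, gives the following.

\begin{lem}\label{lm:bcc}
Let $x\in S$ realize $\|S\|$. If the concatenation $w=w_1\cdots w_m$ is a
cyclically reduced word, then
\[ \ell_S(w)\ge\sum_{i=1}^m d(x,w_ix)-2mn\|S\|. \]
\end{lem}

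A \emph{current} is a finite measure on the space of bi-infinite reduced words
that is invariant under the shift and under inversion. It is \emph{ergodic} if
it spans an extreme ray of the cone of currents. Distinct ergodic currents are
mutually singular. A nontrivial $g\in F$ has a counting current $\eta_g$.

A tree is determined by its length function, and a current by its values on
cylinders. Thus trees and currents, with $0$ adjoined, form two closed subsets
of $\BR^F$. We give $\BR^F$ the complete metric
$\rho(u,v)=\sum_i2^{-i}\min\{1,|u(g_i)-v(g_i)|\}$, where $g_1,g_2,\dots$
enumerates $F$.

The \emph{dual lamination} $L(T)$ of $T\in\cvbar$ consists of the bi-infinite
words each of whose finite subwords occurs in periodic words $g^{\infty}$ with
$\ell_T(g)$ arbitrarily small \cite{CHL2}. Kapovich and Lustig \cite{KL1,KL2}
constructed a continuous pairing $\la T,\mu\ra$ of trees with currents,
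homogeneous in both variables, with $\la T,\eta_g\ra=\ell_T(g)$. They proved
that $\la T,\mu\ra=0$ if and only if $\mu$ is supported on $L(T)$. In this case
$\mu$ is \emph{dual} to $T$.

A \emph{length measure} on $T$ is an $F$--invariant family of finite non-atomic
Borel measures on the compact arcs of $T$, compatible with restriction.
Guirardel \cite[Section 5]{Gui} showed that if $T$ has dense orbits, then the
cone of length measures is spanned by finitely many ergodic ones, and that these
are concentrated on pairwise disjoint invariant sets.

\subsection{Arational trees}

We will use three results.

\smallskip
\noindent({\bf A1}) An arational tree has dense orbits and trivial arc
stabilizers. Either it is free and indecomposable, or it is dual to a minimal
filling measured lamination on a surface with one boundary component
\cite{Rey}.

\smallskip
\noindent({\bf A2}) If $T$ is free and arational, then $L(T)$ has a unique
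minimal sublamination $\Lambda_T$. The lamination $L(T)$ is the diagonal closure
of $\Lambda_T$, and contains only finitely many further orbits of leaves
\cite{CHR}. Hence every nonzero current dual to $T$ has support $\Lambda_T$. No
leaf of $\Lambda_T$ is periodic or is carried by a proper free factor
\cite{Rey,BR}.

\smallskip
\noindent({\bf A3}) If $T,T'\in\cvbar$ have dense orbits and $L(T)=L(T')$, then
there is an equivariant bijection $T\to T'$ taking arcs to arcs \cite{CHL1}.
Thus the metric of $T'$ is a length measure on $T$.

\subsection{Graphs and folds}

Unless we say otherwise, a \emph{graph} is a finite connected metric graph of
rank $n$ with no vertex of valence one. Its \emph{natural edges} are the arcs
between consecutive vertices of valence at least three, and there are at most
$3n-3$ of them. We write $\vol(G)$ for the total length of $G$, and $\sys(G)$
for the length of a shortest embedded circle. An immersed path \emph{winds at
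most $W$ times} about a circle $\gamma$ if each of its subpaths in $\gamma$ has
length at most $W|\gamma|$.

A \emph{fold} $G\to G'$ identifies two edges of equal length, in some
subdivision of $G$, that have the same initial vertex and distinct terminal
vertices \cite{Sta}. It is a homotopy equivalence, and every point has at most
two preimages.

\begin{lem}\label{lm:wind}
Let $\pi\colon G\to G'$ be a fold with $\sys(G')<\sys(G)$, and let $\gamma$ be a
shortest circle of $G'$. If $P$ is a path in $G$ and $\pi\circ P$ is immersed,
then $\pi\circ P$ winds at most twice about $\gamma$.
\end{lem}

\begin{proof}
Otherwise $\pi\circ P$ passes through one point at times $t$, $t+|\gamma|$ and
$t+2|\gamma|$, staying in $\gamma$ in between. The path $P$ takes the same value
at two of these times. So for $j=1$ or $2$, the class $\gamma^j$ is represented
in $G$ by a loop of length $j|\gamma|$. Then $\sys(G)\le|\gamma|$, a
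contradiction.
\end{proof}

\section{Upper bounds}\label{sc:upper}

\subsection{Counting loops}

Both upper bounds will follow from one statement about paths in a graph.

\begin{lem}\label{lm:chain}
Let $z_1,\dots,z_r$ be immersed loops in a graph $G$, none of which lies in the
union of the images of its predecessors. Then $r\le 2n-1$. If $r=2n-1$, then
every embedded circle in $G$ is the image of some $z_j$.
\end{lem}

\begin{proof}
Let $K_j$ be the union of the images of $z_1,\dots,z_j$, and put
$\kappa_j=2b_1(K_j)-b_0(K_j)$, with $\kappa_0=0$. Consider the passage from
$K_{j-1}$ to $K_j$. If $b_1$ does not increase, then $z_j$ contains an arc
joining two components of $K_{j-1}$, and $b_0$ decreases. If $b_1$ increases,
then $b_0$ increases by at most one. In both cases $\kappa_j\ge\kappa_{j-1}+1$.
In the second case equality forces the image of $z_j$ to be a circle disjoint
from $K_{j-1}$.

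Therefore $r\le\kappa_r\le2n-1$. If $r=2n-1$, then $b_1(K_r)=n$, and the images
of $n$ of the loops are disjoint circles. A graph of rank $n$ containing $n$
disjoint circles contains no other circle.
\end{proof}

\begin{prop}\label{prop:count}
Let $W\ge1$ and $\epsilon=1/(200n^2W)$. Let $G$ be a graph, let $\gamma$ be a
shortest circle of $G$, and let $R_1,\dots,R_r\subset G$ be disjoint measurable
sets. Suppose that there are immersed paths $P_1,\dots,P_r$ such that for each
$a$:
\begin{enumerate}
\item $|P_a|\ge\vol(G)/\epsilon$;
\item $P_a$ spends at most $\epsilon|P_a|$ of its length outside $R_a$; and
\item $P_a$ winds at most $W$ times about $\gamma$.
\end{enumerate}
Then $r\le2n-2$.
\end{prop}

\begin{proof}
Put $V=\vol(G)$, and fix $a$. After discarding length at most $2V$, we may write
$P_a$ as a sequence of oriented natural edges. If an oriented edge is repeated,
choose a subpath $e\beta e$ in which $e\beta$ has no repetition, and erase
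$e\beta$. The erased piece is an immersed loop, and what remains is an immersed
path. Continue until the remainder has no repetition, so that its length is at
most $2V$.

Let $m$ be the number of erased loops whose image is not $\gamma$, and let $A$
be their total length. Since $\gamma$ is shortest, $m|\gamma|\le A$. The trimmed
path crosses edges outside $\gamma$ at most $6n(m+1)$ times, and these crossings
have total length at most $A+2V$. It therefore has at most $7n(m+1)$ maximal
subpaths in $\gamma$. By (3),
\[ |P_a|\le 2V+(A+2V)+7n(m+1)W|\gamma|\le 9nW(A+V). \]
With (1) this gives $A\ge|P_a|/(18nW)$. By (2), one of these $m$ loops spends at
most a proportion $18nW\epsilon<1/(8n)$ of its length outside $R_a$. Call it
$z_a$. It passes through each interior point of an edge at most twice.

Suppose that $r\ge2n-1$. Keep $2n-1$ of the loops, and number them so that
$|z_1|\le\dots\le|z_{2n-1}|$. The image of $z_j$ meets $R_j$ in a set of measure
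at least $\frac12(1-\frac1{8n})|z_j|>\frac14|z_j|$. The earlier loops cover a
subset of $R_j$ of measure at most $\frac{2n-2}{8n}|z_j|<\frac14|z_j|$. So Lemma
\ref{lm:chain} applies, and $\gamma$ is the image of some $z_j$. This
contradicts the choice of the loops.
\end{proof}

\subsection{Length measures}

A \emph{morphism} from the universal cover $\tilde G$ of a marked graph to a
tree is an equivariant map that is isometric on the edges of some subdivision.

\begin{lem}\label{lm:folding}
Let $T$ be arational. There are folds $G_0\to G_1\to\cdots$ of marked graphs,
and compatible morphisms $f_i\colon\tilde G_i\to T$, such that $\vol(G_i)\to0$.
\end{lem}

\begin{proof}
Choose $x\in T$ on the axis of $y_1$. Let $G_0$ be the rose whose $i$th petal
has length $d(x,y_ix)$, and let $f_0$ send a lift of that petal to $[x,y_ix]$.
Every point of $\tilde G_0$ has two directions with distinct images in $T$. This
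property persists under folds compatible with $f_0$. So no vertex of valence one
ever appears, and lifts of natural edges always embed in $T$. Given
$f\colon\tilde G\to T$ obtained in this way, it suffices to find finitely many
further folds that reduce the volume by at least $\vol(G)/(12n)$.

Let $e$ be a longest natural edge, so that $|e|\ge\vol(G)/(3n)$. Cut $G$ at the
midpoint of $e$. The result $H$ has one or two components, and has two vertices
$m_\pm$ of valence one. The fundamental group $B$ of a component is a proper
free factor, and so acts freely and discretely on $T$. Hence $f$ maps the
universal cover of the component onto a simplicial tree $Y$ on which $B$ acts
freely and cocompactly. The induced homotopy equivalence from the component to
$Y/B$ is a finite composition of folds \cite{Sta}.

Performing these folds in each component gives a map $H\to H'$. The points
$m_\pm$ are not identified, since otherwise a loop crossing $e$ once would
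represent a primitive element fixing a point of $T$. So we may glue $m_+$ to
$m_-$ throughout, and obtain a sequence of folds from $G$ to a graph $G'$.

If $m_+$ and $m_-$ both had valence one in $H'$, then $\tilde G'\to T$ would be
locally injective, and $T$ would be a free simplicial tree. So assume that $m_+$
does not have valence one in $H'$. Let $u$ be an interior point of the half of
$e$ that ends at $m_+$. If no other point of $H$ were identified with $u$, then
the image of $u$ would separate the image of the arc $(u,m_+]$ from the image of
the rest of its component, and $m_+$ would still have valence one. Thus
$H\to H'$ is at least two-to-one over the image of the interior of this
half-edge. It follows that $\vol(G)-\vol(G')\ge|e|/4$.
\end{proof}

\begin{thm}\label{th:lengths}
An arational tree has at most $2n-2$ ergodic length measures.
\end{thm}

\begin{proof}
Let $m_1,\dots,m_r$ be distinct ergodic length measures on $T$, concentrated on
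disjoint invariant sets $E_1,\dots,E_r$. Add $m_1+\dots+m_r$ to the metric of
$T$. This preserves arcs and does not decrease translation lengths, so the new
tree is again arational. We may therefore assume that each $E_a$ meets some arc
in a set of positive length.

Take the folds of Lemma \ref{lm:folding}, and let $\epsilon$ be as in
Proposition \ref{prop:count} with $W=2$. Let $R_a^i\subset G_i$ be the
projection of $f_i^{-1}(E_a)$. For each $i$ these sets are disjoint. Since $f_0$
is surjective, $R_a^0$ has positive length. By the Lebesgue density theorem
there is a nondegenerate interval $P_a$ in an edge of $G_0$, all but a
proportion $\epsilon$ of which lies in $R_a^0$. A lift of $P_a$ embeds in $T$,
so $P_a$ maps to an immersed path in every $G_i$.

As $\vol(G_i)\to0$, there is an $i$ with $\vol(G_i)\le\epsilon\min_a|P_a|$ and
$\sys(G_i)<\sys(G_{i-1})$. By Lemma \ref{lm:wind}, Proposition \ref{prop:count}
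applies to $G_i$, the sets $R_a^i$, and the images of the $P_a$.
\end{proof}

\subsection{Currents}

For currents we unfold rather than fold.

\begin{thm}\label{th:currents}
An arational tree has at most $2n-2$ non-atomic ergodic dual currents.
\end{thm}

\begin{proof}
Suppose first that $T$ is dual to a lamination on a surface. Then $L(T)$
consists of the leaves of this lamination and countably many other lines. A
non-atomic dual current is therefore a transverse measure on the lamination.
Transverse measures embed linearly in the length measures on $T$, and so Theorem
\ref{th:lengths} gives the bound. By ({\bf A1}) we may now assume that $T$ is
free. Put $\Lambda=\Lambda_T$, and call a finite subword of a leaf a
\emph{$\Lambda$--word}.

The shortest circles of the graphs in Lemma \ref{lm:folding} give primitive
elements $g_j$ with $\ell_T(g_j)\to0$. After passing to a subsequence, their
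periodic words converge to a nonempty sublamination of $L(T)$, which contains
$\Lambda$ by ({\bf A2}). So each $\Lambda$--word occurs in $g_j^{\pm\infty}$ for
all large $j$.

Extend the cyclically reduced word $g_j$ to a basis, and form the wedge of
circles labeled by the words of that basis, with edges of length one. This graph
folds to the standard rose, losing one edge at each fold. At every stage each
vertex has two outgoing edges with different labels, and some loop reads $g_j$.
There are only finitely many labeled graphs of a given volume. So a diagonal
argument yields an infinite sequence of label-preserving folds
\[ \cdots\to\Gamma_2\to\Gamma_1\to\Gamma_0,\qquad \vol(\Gamma_i)=n+i, \]
in which $\Gamma_0$ is the standard rose and every $\Lambda$--word is read by a
path in every $\Gamma_i$. Call a path in $\Gamma_i$ \emph{admissible} if it
reads a $\Lambda$--word and is the image of a path in $\Gamma_{i+1}$. Every
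$\Lambda$--word is read by an admissible path, and admissible paths are
immersed.

We claim that there are $W$ and an infinite set $I$ such that, for $i\in I$,
admissible paths wind at most $W$ times about a shortest circle of $\Gamma_i$.
If $\sys(\Gamma_i)$ is unbounded, this follows from Lemma \ref{lm:wind}. If it
is bounded, then the shortest circles read only finitely many words, and the
claim holds because $\Lambda$ has no periodic leaf. Let $\epsilon$ be the
constant of Proposition \ref{prop:count} for this $W$.

Let $\mu_1,\dots,\mu_r$ be distinct ergodic currents dual to $T$, each of total
mass one. They are mutually singular and supported on $\Lambda$. So for some $L$
there are disjoint sets $\CW_1,\dots,\CW_r$ of words of length $2L+1$, closed
under inversion, such that the cylinders of $\CW_a$ have total $\mu_a$--measure
greater than $1-\epsilon/3$. By averaging, there are arbitrarily long
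$\Lambda$--words $w_a$ in which all but a proportion $\epsilon/2$ of the letters
are centers of subwords in $\CW_a$.

Shrink $I$ so that the $\Gamma_i$, $i\in I$, have the same combinatorial type,
and so that each natural edge either has a label independent of $i$ or has
length tending to infinity. The edges of the first kind form a proper labeled
subgraph $K$, independent of $i$. The $\Lambda$--words that can be read in $K$
have bounded length, since otherwise a leaf of $\Lambda$ would be carried by a
proper free factor. Hence an admissible path alternates between bounded stays in
$K$ and crossings of long edges. Fix $i\in I$ so large that every sufficiently
long admissible path spends at most a proportion $\epsilon/2$ of its length
within distance $L+1$ of the vertices of valence at least three.

Let $R_a\subset\Gamma_i$ be the union of those open unit edges that are the
centers of arcs which lie in a single natural edge and read a word of $\CW_a$.
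These sets are disjoint. An admissible path $P_a$ reading a sufficiently long
$w_a$ satisfies the three conditions of Proposition \ref{prop:count}. Therefore
$r\le2n-2$.
\end{proof}

\section{Growth under twisting}\label{sc:twist}

\subsection{A linear estimate}

From now on $n\ge3$ and $c=y_1$. Let $Z$ be the Bass--Serre tree, with edges of
length one, of
\[ F=V_1*_{\la c\ra}V_2,\qquad V_1=\la y_1,\dots,y_{n-1}\ra,\quad
   V_2=\la y_1,y_n\ra. \]
This tree is very small, and both vertex groups are proper free factors. Its
Dehn twist $\delta$ sends $y_n$ to $cy_nc^{-1}$ and fixes the other generators.

A \emph{switch} of a cyclic word $g$ is an occurrence of a subword $xc^kx'$,
where $x$ and $x'$ are letters other than $c^{\pm1}$ and exactly one of them is
$y_n^{\pm1}$. We call $k$ its \emph{exponent}, and allow $k=0$. The number of
switches is $\ell_Z(g)$. The automorphism $\delta^N$ changes the exponent of
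each switch by $\pm N$, and makes no other change to the cyclic word. In
particular it fixes every conjugacy class that is elliptic in $Z$.

The next lemma is a form of the growth estimate of Clay and Pettet \cite{CP};
see also \cite[Lemma 4.1]{CL}. We need to know how its error depends on the
second tree, so we include the proof.

\begin{lem}\label{lm:twist}
Let $S\in\cvbar$, and suppose that the exponents of the switches of $g$ have
absolute value at most $L$. For $N>L$,
\begin{align}
\ell_S(\delta^N(g))&\ge\ell_Z(g)\bigl((N-L)\ell_S(c)-4n\|S\|\bigr),
\label{eq:lower}\\
\ell_S(\delta^N(g))&\le\ell_Z(g)\,N\ell_S(c)+2|g|\,\|S\|.\label{eq:upper}
\end{align}
Moreover, if $\ell_S(c)=0$, then $\|S\delta^N\|\le3\|S\|$ for all $N$.
\end{lem}

\begin{proof}
Let $x$ realize $\|S\|$. For every integer $M$ we have
\[ |M|\ell_S(c)\le d(x,c^Mx)\le|M|\ell_S(c)+\|S\|. \]
This gives the last assertion. Put $m=\ell_Z(g)$. A conjugate of $\delta^N(g)$
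is a product of the $|g|$ letters of $g$ and $m\le|g|$ factors $c^{\pm N}$,
which gives \eqref{eq:upper}. For \eqref{eq:lower} we may assume that $m>0$. Cut
the cyclic word $\delta^N(g)$ into the $m$ powers of $c$ at its switches and the
$m$ words between them, and apply Lemma \ref{lm:bcc}.
\end{proof}

\subsection{Twisting sequences}

Fix $\Theta\in\Aut F$ all of whose positive powers act irreducibly on
$H_1(F;\BQ)$, and let $A$ be its action on homology. Note that $\delta$ acts
trivially on homology.

\begin{lem}\label{lm:homology}
Let $v\in H_1(F;\BQ)$ be nonzero and let $d\neq0$. The vectors $A^{dj}v$,
$j\ge0$, span $H_1(F;\BQ)$, and they do not all lie in
$H_1(V_1;\BQ)\cup H_1(V_2;\BQ)$.
\end{lem}

\begin{proof}
By irreducibility, for every $e\ne0$ and $u\neq0$ the vectors
$u,A^eu,\dots,A^{(n-1)e}u$ form a basis. This proves the first assertion. If the
second failed, van der Waerden's theorem would give $n$ values of $j$ in
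arithmetic progression for which the vectors $A^{dj}v$ lie in the same proper
subspace.
\end{proof}

In particular there are least positive integers $p$ and $q$ such that
\[ s=\ell_Z(\Theta^p(c))>0\qquad\text{and}\qquad t=\ell_Z(\Theta^{-q}(c))>0. \]
For $1\le j\le p$, let $\CS_j$ be the set of all trees
\[ Z\,\Theta\,\delta^{M_1}\Theta\cdots\delta^{M_{j-1}}\Theta,\qquad
   M_1,\dots,M_{j-1}\in\mathbb Z. \]
The following lemma lets us choose the power of a twist before we know the
larger powers that follow it.

\begin{lem}\label{lm:bounded}
If $S\in\CS_j$, then $\ell_S(c)=0$ for $j<p$, and $\ell_S(c)=s$ for $j=p$. There
is a constant $D$ with $\|S\|\le D$ for all $S\in\CS_1\cup\dots\cup\CS_p$.
\end{lem}

\begin{proof}
The twist fixes the conjugacy classes of $\Theta(c),\dots,\Theta^{p-1}(c)$, so
$\ell_S(c)=\ell_Z(\Theta^j(c))$. A tree in $\CS_{j+1}$ has the form
$S\delta^M\Theta$ with $S\in\CS_j$. For $j<p$ we have $\|S\delta^M\|\le3\|S\|$
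by Lemma \ref{lm:twist}, and applying $\Theta$ multiplies the size by a bounded
factor. The bound follows by induction.
\end{proof}

Given positive integers $N_1,N_2,\dots$, define
\[ \Omega_1=1,\qquad\Omega_{k+1}=\Theta\,\delta^{N_k}\Omega_k,\qquad
   Z_k=Z\Omega_k,\qquad c_k=\Omega_k^{-1}(c). \]
The edge stabilizers of $Z_k$ are the conjugates of $\la c_k\ra$. Both $Z_k$ and
$c_k$ depend only on $N_1,\dots,N_{k-1}$. For $1\le j\le p$,
\begin{equation}\label{eq:trees}
Z_{k+j}=S\,\delta^{N_k}\Omega_k\quad\text{for some }S\in\CS_j.
\end{equation}
Lemma \ref{lm:bounded} then gives
\begin{equation}\label{eq:elliptic}
\ell_{Z_{k+j}}(c_k)=0\quad\text{for }0\le j<p.
\end{equation}
Similarly, $\delta$ fixes the conjugacy classes of
$\Theta^{-1}(c),\dots,\Theta^{1-q}(c)$, so that
\begin{equation}\label{eq:classes}
c_{k+q}\text{ is conjugate to }\Omega_k^{-1}\delta^{-N_k}\Theta^{-q}(c).
\end{equation}
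We rescale by putting $T_k=Z_k/\lambda_k$ and $\mu_k=\eta_{c_k}/\kappa_k$, where
\[ \lambda_1=\dots=\lambda_p=1,\quad\lambda_{k+p}=sN_k\lambda_k,\qquad
   \kappa_1=\dots=\kappa_q=1,\quad\kappa_{k+q}=tN_k\kappa_k. \]

\begin{lem}\label{lm:independent}
There is an $\epsilon>0$, independent of the $N_k$, with the following property.
Any $p$ points of $\BR^F$ within distance $\epsilon$ of $T_1,\dots,T_p$
respectively are linearly independent, and so are any $q$ points within distance
$\epsilon$ of $\mu_1,\dots,\mu_q$ respectively.
\end{lem}

\begin{proof}
Consider the matrix with entries $\ell_{T_a}(\Theta^b(c))$, $1\le a,b\le p$. If
$a+b\le p+1$, the entry equals $\ell_Z(\Theta^{a+b-1}(c))$. Thus it is $0$ when
$a+b\le p$ and $s$ when $a+b=p+1$, and the determinant is $\pm s^p$. By
\eqref{eq:trees} and Lemmas \ref{lm:twist} and \ref{lm:bounded}, the entries are
bounded independently of the $N_k$. So the determinant remains nonzero under
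uniformly small perturbations.

The currents $\mu_1,\dots,\mu_q$ are the counting currents of
$c,\Theta^{-1}(c),\dots,\Theta^{1-q}(c)$, whatever the $N_k$ are. These elements
are primitive, and their homology classes are distinct up to sign. So the
currents have disjoint supports and are linearly independent.
\end{proof}

Fix such an $\epsilon$. Let $B_1,B_2,\dots$ enumerate the nontrivial proper free
factors and the maximal cyclic subgroups of $F$.

\begin{prop}\label{prop:choice}
The integers $N_k$ can be chosen so that for all $k$:
\begin{enumerate}
\item $\rho(T_{k+p},T_k)\le\epsilon2^{-k}$ and
  $\rho(\mu_{k+q},\mu_k)\le\epsilon2^{-k}$.
\item If $i\le k$ and $c_k$ is not conjugate into $B_i$, then
  \[ \ell_{T_{k+p}}(g)\ge(1-2^{-k})\,\ell_{T_k}(g)
     \quad\text{for all }g\in B_i. \]
\item If $i\le k$ and $c_k$ is not conjugate into $B_i$, then neither is
  $c_{k+q}$.
\end{enumerate}
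\end{prop}

\begin{proof}
Suppose that $N_1,\dots,N_{k-1}$, and hence $\Omega_k$, have been chosen. We
show that all sufficiently large $N_k$ work, regardless of the later choices.

By \eqref{eq:trees}, for some $S\in\CS_p$ we have
\begin{equation}\label{eq:step}
\ell_{T_{k+p}}(g)=\frac{\ell_S(\delta^{N_k}\Omega_k(g))}{sN_k\lambda_k}.
\end{equation}
Here $\ell_S(c)=s$ and $\|S\|\le D$. For fixed $g$, Lemma \ref{lm:twist} shows
that the right side tends to $\ell_Z(\Omega_k(g))/\lambda_k=\ell_{T_k}(g)$ as
$N_k\to\infty$, uniformly in $S$. This gives the first half of (1).

The cyclic word $\delta^{-N}\Theta^{-q}(c)$ consists of $t$ powers
$c^{\pm N+O(1)}$ and boundedly many other letters. So its counting current,
divided by $tN$, tends to $\eta_c$. The second half of (1) now follows from
\eqref{eq:classes} and the continuity of the action of $\Omega_k^{-1}$ on
currents.

Let $L$ bound the number of edges in the Stallings core graphs of
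$\Omega_k(B_1),\dots,\Omega_k(B_k)$. Suppose that $i\le k$ and that $c_k$ is not
conjugate into $B_i$. Since $\Omega_k(B_i)$ is closed under taking roots, it
contains no conjugate of a nontrivial power of $c$. Thus no loop of its core
graph reads a power of $c$, and $c^{L+1}$ cannot be read there at all. So every
switch of every element of $\Omega_k(B_i)$ has exponent of absolute value at
most $L$. For $g\in B_i$, \eqref{eq:lower} and \eqref{eq:step} give
\[ \ell_{T_{k+p}}(g)\ge\frac{(N_k-L)s-4nD}{sN_k}\,\ell_{T_k}(g), \]
and (2) holds for large $N_k$. Finally, if $N_k>L+|\Theta^{-q}(c)|$, then
$\delta^{-N_k}\Theta^{-q}(c)$ has a switch whose exponent exceeds $L$ in
absolute value. It is therefore not conjugate into $\Omega_k(B_i)$, and (3)
follows from \eqref{eq:classes}.
\end{proof}

\section{Ping pong in the limit}\label{sc:pingpong}

Choose the $N_k$ as in Proposition \ref{prop:choice}. By part (1) of that
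proposition, the limits
\[ T^{(a)}=\lim_{j\to\infty}T_{a+jp}\quad(1\le a\le p),\qquad
   \mu^{(b)}=\lim_{j\to\infty}\mu_{b+jq}\quad(1\le b\le q) \]
exist. By Lemma \ref{lm:independent} each of the two families is linearly
independent. In particular the $T^{(a)}$ are trees in $\cvbar$, and the
$\mu^{(b)}$ are nonzero currents. It remains to see what becomes of free factors
in these trees.

\begin{lem}\label{lm:escape}
Let $B$ be a proper free factor or a maximal cyclic subgroup. For all large $k$,
the element $c_k$ is not conjugate into $B$, and $B$ acts freely on $Z_k$.
\end{lem}

\begin{proof}
Suppose that infinitely many $c_k$ are conjugate into $B$. Infinitely many of
these indices lie in one residue class modulo $q$. By Proposition
\ref{prop:choice}(3), $c_k$ is then conjugate into $B$ for every large $k$ in
that class. The homology class of $c_k$ is $A^{1-k}[c]$, so by Lemma
\ref{lm:homology} the homology of $B$ spans $H_1(F;\BQ)$. This is impossible,
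and the first assertion follows.

The vertex groups of $Z_k$ are proper free factors. So a cyclic subgroup that
lies in no proper free factor acts freely on every $Z_k$, and for the second
assertion we may assume that $B$ is a proper free factor.

For large $k$ the action of $B$ on $Z_k$ has trivial edge stabilizers. Its
nontrivial vertex stabilizers therefore form a free factor system
$\mathcal F_k$ of $B$. By Proposition \ref{prop:choice}(2), every element of $B$
that is elliptic in $Z_{k+p}$ is elliptic in $Z_k$. Thus
$\mathcal F_k,\mathcal F_{k+p},\mathcal F_{k+2p},\dots$ is a descending chain of
free factor systems, and it stabilizes.

If the stable system were nonempty, it would contain an element $g$ that is
primitive in $B$, and hence in $F$, and that is elliptic in $Z_{k+jp}$ for all
$j\ge0$. Then $[g]\ne0$, and $A^{k-1+jp}[g]$ would lie in
$H_1(V_1;\BQ)\cup H_1(V_2;\BQ)$ for all $j\geq 0$. This contradicts Lemma
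\ref{lm:homology}. So in each residue class modulo $p$ the system
$\mathcal F_k$ is eventually empty.
\end{proof}

\begin{thm}\label{th:B}
Let $n\ge3$, and suppose that every positive power of $\Theta\in\Aut F_n$ acts
irreducibly on $H_1(F_n;\BQ)$. Let $p$ and $q$ be the least positive integers
such that $\Theta^p(c)$ and $\Theta^{-q}(c)$ are hyperbolic in $Z$. Then there
is a free arational tree with at least $p$ ergodic length measures and at least
$q$ ergodic dual currents.
\end{thm}

\begin{proof}
Fix $a$ and $b$. For each $j\equiv b\pmod q$ there is a $k\equiv a\pmod p$ with
$j\le k<j+p$, and \eqref{eq:elliptic} gives $\la T_k,\mu_j\ra=0$. By continuity
$\la T^{(a)},\mu^{(b)}\ra=0$. In particular $T^{(a)}$ is not a free simplicial
tree, so it lies in the boundary of Outer space.

Let $B$ be a proper free factor or a maximal cyclic subgroup, and take
$k\equiv a\pmod p$ large. By Lemma \ref{lm:escape} and Proposition
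\ref{prop:choice}(2), every nontrivial $g\in B$ satisfies
\[ \ell_{T^{(a)}}(g)\ge\prod_{j\ge0}\bigl(1-2^{-k-jp}\bigr)\,\ell_{T_k}(g)
   \ge\frac1{\lambda_k}\prod_{j\ge0}\bigl(1-2^{-k-jp}\bigr)>0. \]
The lower bound does not depend on $g$, so $B$ acts freely and discretely on
$T^{(a)}$. Hence $T^{(a)}$ is free and arational.

By ({\bf A2}), the minimal sublamination of each $L(T^{(a)})$ is the support of
$\mu^{(1)}$, and so the laminations $L(T^{(a)})$ all coincide. By ({\bf A3}),
the metric of $T^{(a)}$ is a length measure on $T=T^{(1)}$. Translation lengths
depend linearly on the length measure, so these $p$ measures are linearly
independent. The $q$ currents $\mu^{(b)}$ are linearly independent and dual to
$T$. Both cones are spanned by their ergodic elements, and the theorem follows.
\end{proof}

\begin{ex}\label{ex:theta}
Define $\Theta$ by
\[ y_1\mapsto y_2\mapsto\cdots\mapsto y_n\mapsto y_1y_2. \]
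For $n=3$ this is the automorphism that Clay and Pettet \cite{CP} use to exhibit
a filling pair of splittings. Its action $A$ on homology has characteristic
polynomial $x^n-x-1$, which is irreducible by a theorem of Selmer \cite{Sel}.
Hence for $d\ge1$ the characteristic polynomial of $A^d$ is a power of an
irreducible polynomial. The matrix $A$ is nonnegative and primitive, so $A^d$
has a simple eigenvalue by the Perron--Frobenius theorem. It follows that $A^d$
acts irreducibly, and then so does $A^{-d}$.

The elements $\Theta^j(c)$ for $j=0,1,\dots,2n-2$ are
\[ y_1,\ y_2,\ \dots,\ y_n,\quad y_1y_2,\ y_2y_3,\ \dots,\ y_{n-1}y_n. \]
All but the last lie in $V_1$ or $V_2$. The last has two switches, because
$n\ge3$. Thus $p=2n-2$. In the other direction, $\Theta^{-1}(c)=y_ny_1^{-1}$
lies in $V_2$, while $\Theta^{-2}(c)=y_{n-1}y_1y_n^{-1}$ has two switches. Thus
$q=2$.
\end{ex}

We can now assemble our main result.

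\begin{thm}\label{th:A}
Let $n\ge 3$. An arational $F_n$--tree has at most $2n-2$ ergodic length
measures and at most $2n-2$ non-atomic ergodic dual currents. Each of these
bounds is attained by an arational tree on which $F_n$ acts freely.
\end{thm}

\begin{proof}
The bounds are Theorems \ref{th:lengths} and \ref{th:currents}. Theorem
\ref{th:B}, applied to the automorphism $\Theta$ of Example \ref{ex:theta},
gives a free arational tree with $2n-2$ ergodic length measures. Replacing
$\Theta$ by $\Theta^{-1}$ exchanges $p$ and $q$, and gives a free arational tree
with $2n-2$ ergodic dual currents. These currents are non-atomic: an atom of a
current is a periodic word, and the dual lamination of a free tree contains no
periodic word.
\end{proof}

\begin{rmk}
When $n=3$, the theorem shows that the bound $3n-5$ of Coulbois and Hilion is
attained. When $n=2$, an arational tree is dual to an irrational lamination on
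the once-punctured torus, and both numbers are $1$.
\end{rmk}

\begin{rmk}
We have attained the two bounds with separate constructions. We do not know
whether a single tree can attain both, nor which pairs of numbers occur in
general.
\end{rmk}

\end{document}
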